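# When does passivity survive line losses? A sharp threshold for size-independent stability of AC power networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Passivity proves the stability of lossless power networks of any size from conditions on individual buses. Line resistance destroys the passivity of the network. We determine when the conclusion nevertheless survives.

Consider arbitrary strictly passive devices with angle and voltage dynamics, such as two-axis generators and droop-controlled inverters. Suppose that line angles are at most $\delta$ and that the normalized voltage stiffness of every bus is at least $\Lambda$. For lossless networks the stability threshold is $\Lambda=(1+\sin^2\delta)/(1-\sin^2\delta)$. We prove that with arbitrarily small heterogeneous losses it jumps to
$$\Lambda=\frac{1+\sin\delta}{1-\sin\delta}.$$
Above this value there is a positive loss margin, independent of network size and topology. Below it there is none.

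We also give explicit local stability conditions for losses that are not small. For the lossy swing equations, the condition has the optimal constant.

## 1. Introduction

Ishizaki, Nishino and Chakrabortty [1] proved that the electromagnetic subsystem of a network of two-axis generators can be equilibrium-independent passive only if the network is lossless. Yet on a 9-bus example they found that the criterion suggested by passivity remains almost exact with losses. They concluded that it is reasonable to discuss lossy systems in terms of passivity.

For a fixed network, stability under small losses follows from continuity. That argument uses the spectral gap, which can tend to zero as the network grows. The main use of passivity is to certify all networks at once, so the relevant question is:

> Does a passivity-based guarantee tolerate a fixed amount of arbitrarily distributed resistance, whatever the size and topology of the network?

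**Previous results.**

- *Lossless networks with voltage dynamics.* Necessary and sufficient stability conditions are known [2, 3]. So are bus-local conditions for general devices, which extend to a uniform R/X ratio [4]. Pates and Mallada [5] give a size-independent theory of frequency dynamics for symmetric coupling.
- *Lossy networks.* Chiang [6] studied energy functions for a given system with small conductances, and [7] uses an approximate energy function. Multiplier methods [8] certify lossy networks when all devices and lines satisfy a common frequency-domain inequality. These are sufficient conditions and do not decide the question above.
- *Lossy swing equations.* Following Skar [9], Gholami and Sun [10] proved stability under the local condition $d_i^2\ge 2m_ia_i$, where $d_i$ is damping, $m_i$ is inertia and $a_i$ is total synchronizing torque. This requirement does not weaken as the losses vanish. The matrix-phase method of [11] uses a network-wide asymmetry ratio, or quasi-local estimates of it.
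- *Directed Laplacians.* Kolchinsky, Ohga and Ito [13] recently proved the Uhl–Seifert conjecture [12], which confines the spectrum to an ellipse. A spectral bound decides stability when the devices are scalar and proportional to each other, but not in general.

**What is new.** Theorem 1 answers the question, with an exact threshold that does not depend on the devices. Theorem 2 gives the optimal damping requirement for the lossy swing equations, which vanishes with the losses. Theorem 3 gives an explicit certificate for droop-controlled inverters with voltage dynamics and heterogeneous R/X ratios. To my knowledge these three results are new.

There are two tools. First, in the coordinates "angle $\pm\,\beta\log(\text{voltage})$", the full AC Jacobian becomes a directed graph Laplacian. Second, a nonsymmetric Laplacian satisfies a passivity-type inequality in $\ell^p$, if $p$ is allowed to depend on the frequency.

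The first tool resembles Gremban's double cover for diagonally dominant matrices [14]. The multiplier $|x|^{p-2}\bar x$ in the second is classical in semigroup theory [15, 16]. Applied to eigenvectors, our inequality gives bounds of the kind in [13], for which we claim no novelty.

## 2. Model and results

### 2.1 The network

The network is connected. Its admittance matrix is symmetric, with diagonal entries $g_{ii}-\mathrm ib_{ii}$ and off-diagonal entries $-(g_{ij}-\mathrm ib_{ij})$. On each line, $b_{ij}>0$ and $g_{ij}\ge0$. The R/X ratio of the line is $\varepsilon_{ij}=g_{ij}/b_{ij}$.

Fix an operating point with voltages $V_ie^{\mathrm i\vartheta_i}$ and power injections $P_i+\mathrm iQ_i$. Assume that the line angles $\delta_{ij}=\vartheta_i-\vartheta_j$, taken modulo $2\pi$, lie in $(-\pi/2,\pi/2)$. Put $G_i=g_{ii}V_i^2$ and
$$w_{ij}=b_{ij}V_iV_j\cos\delta_{ij},\qquad a_{ij}=w_{ij}(1+\varepsilon_{ij}\tan\delta_{ij}),\qquad c_{ij}=w_{ij}(\varepsilon_{ij}-\tan\delta_{ij}).$$
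Write $w_i,a_i,c_i$ for their sums over the neighbours $j$ of $i$. The power flow equations are $P_i=G_i-c_i$ and $Q_i=b_{ii}V_i^2-a_i$.

Let $z_i=(\theta_i,\rho_i)$ be the deviation of $(\vartheta_i,\log V_i)$. Since $c_{ij}+\mathrm ia_{ij}=V_iV_j(g_{ij}+\mathrm ib_{ij})e^{\mathrm i\delta_{ij}}$, linearization gives
$$\begin{aligned}
\Delta P_i&=(2G_i-c_i)\rho_i+\sum_j\big[a_{ij}(\theta_i-\theta_j)-c_{ij}\rho_j\big],\\
\Delta Q_i+k_i\rho_i&=K_i\rho_i-\sum_j\big[a_{ij}\rho_j+c_{ij}(\theta_i-\theta_j)\big].
\end{aligned}\tag{1}$$
Here $k_i$ is the static voltage droop of the device at bus $i$, and
$$K_i=k_i+2Q_i+a_i$$
is the **voltage stiffness** of the bus. Write the right side of (1) as $Jz$. The rotation vector $z^0$, with $z^0_i=(1,0)$ for all $i$, satisfies $Jz^0=0$.

### 2.2 The devices

Each bus carries a device with linearization
$$-\begin{pmatrix}\Delta P_i\\ \Delta Q_i\end{pmatrix}=\left[\begin{pmatrix}0&0\\0&k_i\end{pmatrix}+sK_iY_i(s)\right]z_i .\tag{2}$$
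The factor $K_i>0$ normalizes the size of the device. Let $\mathbb C_+=\{\operatorname{Re}s\ge0\}$.

A **passive catalogue** is a nonempty set $\mathcal Y$ of real rational $2\times2$ matrices with the following properties, uniformly in $Y\in\mathcal Y$.

- **(P1)** On every compact subset of $\mathbb C_+$, both $Y$ and $dY/ds$ are bounded, and $Y+Y^*$ is positive definite.
- **(P2)** As $s\to\infty$ in $\mathbb C_+$, $(sY(s))^{-1}$ converges to a bounded, symmetric, positive semidefinite limit.

Condition (P1) is strict passivity. For a single $Y$ it implies (P2), because $Y^{-1}$ is positive real. So every finite list of strictly passive devices is a passive catalogue.

Droop-controlled inverters have $K_iY_i=\operatorname{diag}(d_i+m_is,\ e_i)$. Section 8 shows that the two-axis generators of [1] also qualify. In both cases the normalized parameters may range over any compact set of admissible values.

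Let $K$ and $Y(s)$ be block diagonal with blocks $K_iI_2$ and $Y_i(s)$, and put
$$\Phi(s)=\det\big(J+sKY(s)\big).$$
The system is **stable** if the only zero of $\Phi$ in $\mathbb C_+$ is a simple zero at $0$. This is small-signal stability modulo a common rotation.

### 2.3 The main theorem

Fix a passive catalogue $\mathcal Y$ and $\delta\in(0,\pi/2)$. For $\Lambda>0$ and $\varepsilon\ge0$, let $\mathcal N(\Lambda,\varepsilon)$ be the class of all systems (1)–(2), of any size and topology, satisfying
$$Y_i\in\mathcal Y,\qquad |\delta_{ij}|\le\delta,\qquad K_i\ge\Lambda w_i,\qquad \varepsilon_{ij}\le\varepsilon,\qquad |G_i|\le\varepsilon K_i .$$
All these conditions are local. Without shunt conductances, and with comparable neighbouring voltages, the last follows from the others up to a constant factor. Define
$$\Lambda_0=\frac{1+\sin^2\delta}{1-\sin^2\delta},\qquad \Lambda_*=\frac{1+\sin\delta}{1-\sin\delta}.$$

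**Theorem 1.**

**(a)** If $\Lambda>\Lambda_*$, there is $\varepsilon_0=\varepsilon_0(\mathcal Y,\delta,\Lambda)>0$ such that every system in $\mathcal N(\Lambda,\varepsilon_0)$ is stable.

**(b)** If $\Lambda<\Lambda_*$, then for every $\varepsilon>0$ the class $\mathcal N(\Lambda,\varepsilon)$ contains a system for which $\Phi$ has a positive real zero.

For the lossless class $\mathcal N(\Lambda,0)$, the usual energy argument gives the threshold $\Lambda_0$; see Section 6.1. Thus the lossless limit is singular. The required excess stiffness jumps from about $2\delta^2$ to about $2\delta$. At $\delta=10^\circ$, we have $\Lambda_0-1\approx0.06$ and $\Lambda_*-1\approx0.42$.

### 2.4 Explicit conditions for finite losses

A **two-way Laplacian** is a matrix
$$(Lx)_u=\sum_vr_{uv}(x_u-x_v)$$
on a finite connected graph, with $r_{uv}>0$ and $r_{vu}>0$ on each edge. Its **asymmetry** at $u$ is
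$$\chi_u=\sum_{v\sim u}\frac{(r_{uv}-r_{vu})^2}{4r_{vu}}.\tag{3}$$

With fixed voltage magnitudes, the linearized swing equations are
$$m_i\ddot\theta_i+d_i\dot\theta_i+\sum_ja_{ij}(\theta_i-\theta_j)=0,\qquad m_i,d_i>0.\tag{4}$$
Let $\kappa=\max\varepsilon_{ij}|\tan\delta_{ij}|$. The standard assumption that all $a_{ij}$ are positive, used in [10], is $\kappa<1$. For these weights, (3) becomes
$$\chi_i=\sum_j\frac{(g_{ij}V_iV_j\sin\delta_{ij})^2}{a_{ji}}.$$

**Theorem 2.** Let $\kappa<1$. System (4) is stable if there is $\nu>0$ such that
$$d_i>\nu m_i+\frac{\chi_i}{2\nu}\quad\text{for all }i.\tag{5}$$
The same holds with every $\chi_i$ replaced by $\kappa^2a_i$.

Conversely, if $d^2<2\kappa^2ma$, there is an unstable network with this value of $\kappa$ and with $(m_i,d_i,a_i)=(m,d,a)$ at every bus.

For identical buses, optimizing $\nu$ gives exactly $d^2>2\kappa^2ma$. Compared with [10], the required damping is multiplied by $\kappa$. For R/X $=0.1$ and line angles of $15^\circ$, this factor is about $1/37$.

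The condition is equally sharp for heterogeneous buses. Suppose the pairs $(m_i/a_i,d_i/a_i)$ lie in a compact convex subset of $(0,\infty)^2$ on which $d^2>2\kappa^2m$. The minimax theorem, applied to $d-\nu m-\kappa^2/(2\nu)$, then supplies a common $\nu$.

For voltage dynamics, fix $\beta>1$. The **doubled graph** has vertices $(i,\sigma)$, where $\sigma=\pm1$, and weights
$$\begin{aligned}
r_{(i,\sigma),(j,\sigma)}&=\tfrac12(1+\beta^{-2})a_{ij},\\
r_{(i,\sigma),(j,-\sigma)}&=\tfrac12(1-\beta^{-2})a_{ij}-\sigma c_{ij}/\beta,\\
r_{(i,\sigma),(i,-\sigma)}&=\tfrac12(K_i/\beta^2-a_i)+\sigma G_i/\beta .
\end{aligned}\tag{6}$$
We call the first two *line weights* and the last the *internal weight*.

**Theorem 3.** Consider droop-controlled inverters
$$m_i\ddot\theta_i+d_i\dot\theta_i=-\Delta P_i,\qquad e_i\dot\rho_i+k_i\rho_i=-\Delta Q_i,$$
with $m_i,d_i>0$ and $e_i\ge\beta^2d_i$. Choose $\nu>0$, and subtract
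$$\ell_i=\tfrac{\nu}{4}\,(e_i/\beta^2-d_i)$$
from both internal weights at bus $i$. Suppose all resulting weights are positive, and their asymmetries satisfy
$$d_i>\nu m_i+\frac{\chi_{(i,\sigma)}}{2\nu}\quad\text{for all }i,\sigma .$$
Then the system is stable.

**Example.** Take $d_i=0.064$, $m_i=0.0064$, $k_i=20$ and $e_i=2$. These correspond to droops of about 5% at 50 Hz, with 0.1 s filters. Assume $V_i=1$, no shunts, $\sum_{j\sim i}b_{ij}\le5$, line angles at most $10^\circ$, and arbitrary R/X ratios in $[0,0.1]$.

Choose $\beta^2=2.5$ and $\nu=5$. The line weights exceed $0.119w_{ij}$, the reduced internal weights exceed $1.24$, and $\chi_{(i,\sigma)}<0.29$. Since $0.064>0.032+0.029$, every such network is stable, whatever its size or topology.

## 3. The AC Jacobian as a Laplacian

**Lemma 4.** Put $x_{i,\sigma}=\theta_i+\sigma\beta\rho_i$. With the weights (6), for $u=(i,\sigma)$,
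$$\Delta P_i+\frac{\sigma}{\beta}(\Delta Q_i+k_i\rho_i)=\sum_vr_{uv}(x_u-x_v).$$

*Proof.* By (1), the coefficients on the left are:

| Variable | Coefficient |
|---|---|
| $\theta_j$ | $-a_{ij}+\sigma c_{ij}/\beta$ |
| $\rho_j$ | $-c_{ij}-\sigma a_{ij}/\beta$ |
| $\theta_i$ | $a_i-\sigma c_i/\beta$ |
| $\rho_i$ | $2G_i-c_i+\sigma K_i/\beta$ |

Substitute $\theta=(x_++x_-)/2$ and $\rho=(x_+-x_-)/(2\beta)$. For $v\ne u$, the coefficient of $x_v$ is $-r_{uv}$. The coefficients sum to zero because $Jz^0=0$. ∎

In a lossless network the weights (6) are symmetric. The line weights are positive for all $|\delta_{ij}|\le\delta$ exactly when $(\beta-\beta^{-1})/2>\tan\delta$, that is, when $\beta^2>\Lambda_*$. The internal weights are positive when $K_i>\beta^2w_i$. This is the origin of the threshold.

## 4. Passivity in $\ell^p$

**Lemma 5.** Let $r,r'>0$, $p\ge2$ and $\alpha\in\mathbb R$. Put $\gamma=(r+r')^2/(4rr')$, and define $h\ge0$ by
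$$h^2=1-\frac2p+\max\Big\{\frac{2\gamma}{p}-\sin^2\alpha,\ 0\Big\}.$$
Then, for all $x,y\in\mathbb C$,
$$\operatorname{Re}\Big[e^{-\mathrm i\alpha}\big(r|x|^{p-2}\bar xy+r'|y|^{p-2}\bar yx\big)\Big]\le h\,\big(r|x|^p+r'|y|^p\big).$$

*Proof.* We may assume $xy\ne0$. Put
$$A=r|x|^{p-1}|y|,\quad B=r'|y|^{p-1}|x|,\quad X=r|x|^p,\quad Z=r'|y|^p .$$
Then $AB=XZ$. Write $r/r'=e^{2f}$, $X/Z=e^{2v}$ and $\tau=1-2/p$. We have
$$\gamma=\cosh^2f,\qquad A/B=e^{2(\tau v+(1-\tau)f)}.$$
With $\phi=\arg(\bar xy)$, the left side of the claim equals
$$(A+B)\cos\alpha\cos\phi+(A-B)\sin\alpha\sin\phi .$$
By Cauchy–Schwarz and the convexity of $\cosh^2$, its square is at most
$$\begin{aligned}
(A+B)^2-4AB\sin^2\alpha
&=4XZ\big[\cosh^2(\tau v+(1-\tau)f)-\sin^2\alpha\big]\\
&\le4XZ\big[\tau\cosh^2v+(1-\tau)\gamma-\sin^2\alpha\big]\\
&\le4XZ\,h^2\cosh^2v=h^2(X+Z)^2. \qquad\blacksquare
\end{aligned}$$

For a two-way Laplacian $L$, define
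$$\mathcal E_p(x)=\sum_u|x_u|^{p-2}\bar x_u(Lx)_u .$$
Double sums below run over ordered pairs of adjacent vertices.

**Proposition 6.** Let $t>0$.

**(a)** For $p=2+2/t^2$,
$$\operatorname{Re}\big[(1-\mathrm it)\mathcal E_p(x)\big]\ge-\frac{t^2}{2}\sum_u\chi_u|x_u|^p .$$

**(b)** Suppose $|r_{uv}-r_{vu}|\le\kappa(r_{uv}+r_{vu})$ on every edge, with $\kappa<1$. For $p=(2+2/t^2)/(1-\kappa^2)$, the same inequality holds with $\kappa^2\sum_vr_{uv}$ in place of $\chi_u$.

**(c)** For every real vector $f$,
$$\sum_{u,v}r_{uv}f_u(f_u-f_v)\ge\frac14\sum_{u,v}r_{uv}(f_u-f_v)^2-2\sum_u\chi_uf_u^2 .$$

**(d)** Let $t\le\frac12$, $p=2+1/(2t^2)$ and $f_u=|x_u|^{p/2}$. Then
$$\operatorname{Re}\big[(1-\mathrm it)\mathcal E_p(x)\big]\ge\frac14\sum_{u,v}r_{uv}\Big[|x_u|^{p-2}|x_u-x_v|^2+t^2(f_u-f_v)^2\Big]-5t^2\sum_u\chi_uf_u^2 .$$

*Proof.* Let $\alpha=\arctan t$, so that $1-\mathrm it=e^{-\mathrm i\alpha}/\cos\alpha$. Summing Lemma 5 over the edges gives
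$$\operatorname{Re}\big[(1-\mathrm it)\mathcal E_p(x)\big]\ge-\sum_{u,v}r_{uv}\Big(\frac{h_{uv}}{\cos\alpha}-1\Big)|x_u|^p .$$

(a) Here $2/p=\sin^2\alpha$, so
$$\frac{h_{uv}}{\cos\alpha}=\sqrt{1+t^2(\gamma_{uv}-1)}\le1+\frac{t^2}{2}(\gamma_{uv}-1).$$
Also $\sum_vr_{uv}(\gamma_{uv}-1)=\chi_u$.

(b) Here $\gamma_{uv}\le(1-\kappa^2)^{-1}$, so $2\gamma_{uv}/p\le\sin^2\alpha$. Hence $h_{uv}/\cos\alpha=\sqrt{1+\kappa^2t^2}\le 1+\kappa^2t^2/2$.

(c) An edge with weights $r=r_{uv}$ and $r'=r_{vu}$ contributes
$$\frac{r+r'}2(f_u-f_v)^2+\frac{r-r'}2(f_u-f_v)(f_u+f_v).$$
By Young's inequality this is at least
$$\frac{r+r'}4(f_u-f_v)^2-\frac{(r-r')^2}{2(r+r')}(f_u^2+f_v^2).$$
Sum over the edges.

(d) Use the identity
$$\operatorname{Re}[(1-\mathrm it)\bar x(x-y)]=\tfrac12\operatorname{Re}[(1-2\mathrm it)\bar x(x-y)]+\tfrac14|x-y|^2+\tfrac14(|x|^2-|y|^2).$$
By (a), applied with $2t$, the first term contributes at least $-t^2\sum\chi_uf_u^2$. The second term appears in the claim. For the third, $p\ge4$ and the concavity of $\zeta\mapsto\zeta^{4/p}$ give
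$$|x_u|^{p-2}(|x_u|^2-|x_v|^2)\ge\frac4pf_u(f_u-f_v).$$
Apply (c) and use $t^2\le1/p\le2t^2$. ∎

The deficit in (a) is of order $t^2$. Damping supplies a term of order $t\omega$ at frequency $\omega$. Choosing $t$ proportional to $\omega$ therefore controls arbitrarily slow modes without a spectral gap.

## 5. Proofs of Theorems 2 and 3

A two-way Laplacian has a one-dimensional kernel and a positive left null vector $\pi$, by the Perron–Frobenius theorem. Its adjugate is a nonzero multiple of $\mathbf 1\pi^{\mathsf T}$. Thus, if $H$ is analytic at $0$,
$$\det(L+sH(s))\text{ has a simple zero at }0\iff\pi^{\mathsf T}H(0)\mathbf 1\ne0.\tag{7}$$

**Proof of Theorem 2.** We prove sufficiency for any two-way Laplacian.

The zero at $0$ is simple by (7). Strict diagonal dominance excludes positive real zeros. By conjugation, it remains to exclude $s=\xi+\mathrm i\omega$ with $\xi\ge0$ and $\omega>0$.

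Suppose $(m_is^2+d_is)\theta_i+(L\theta)_i=0$ for all $i$. With $t=\omega/\nu$,
$$\operatorname{Re}\big[(1-\mathrm it)(m_is^2+d_is)\big]\ge-m_i\omega^2+d_it\omega=t^2\nu(d_i-\nu m_i)>\frac{t^2}2\chi_i .\tag{8}$$
Multiply the $i$th equation by $(1-\mathrm it)|\theta_i|^{p-2}\bar\theta_i$, sum, and take real parts. Proposition 6(a) forces $\theta=0$. The version with $\kappa^2a_i$ follows in the same way from Proposition 6(b).

For the converse, take a ring of $N$ identical lines, with $8\mid N$. Give it unit voltages, angle steps $\pi/4$ and R/X ratio $\kappa$, and scale it so that $a_i=a$. Its Laplacian has the eigenvalue
$$\lambda=a(1-\cos\phi+\mathrm i\kappa\sin\phi),\qquad\phi=2\pi/N .$$
The quadratic $ms^2+ds+\lambda$ has a root with positive real part when $m(\operatorname{Im}\lambda)^2>d^2\operatorname{Re}\lambda$. This condition reads $\kappa^2ma(1+\cos\phi)>d^2$, and it holds for large $N$. ∎

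**Proof of Theorem 3.** Let $L'$ be the Laplacian with the reduced weights. By Lemma 4, the mode equations are the case $\lambda=1$ of
$$(m_is^2+d_is)x_{i,\sigma}+(L'x)_{i,\sigma}+\lambda\,\varrho_i(s)(x_{i,\sigma}-x_{i,-\sigma})=0,\tag{9}$$
where
$$\varrho_i(s)=\ell_i+\tfrac12\big[(e_i/\beta^2-d_i)s-m_is^2\big].$$
For every $\lambda\in[0,1]$, the root at $0$ is simple by (7), because the last term of (9) vanishes on constant vectors.

Let $s=\mathrm i\omega$ with $\omega>0$. Put $t=\omega/\nu$, $\alpha=\arctan t$ and $p=2+2/t^2$. Then
$$\varrho_i(\mathrm i\omega)=\ell_i+\tfrac12m_i\omega^2+2\mathrm i\ell_it$$
has argument in $[0,\arctan2t]\subset[0,2\alpha]$. Hence $(1-\mathrm it)\varrho_i(\mathrm i\omega)$ is a nonnegative combination of $1-\mathrm it$ and $1+\mathrm it$.

For a single symmetric edge, Proposition 6(a), applied to $x$ and to $\bar x$, gives $\operatorname{Re}[(1\pm\mathrm it)\mathcal E_p]\ge0$. So the last term of (9) contributes nonnegatively in the multiplier argument of the preceding proof. By (8), there is no nonzero imaginary root for any $\lambda\in[0,1]$.

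At $\lambda=0$ the system is stable by the preceding proof. For $\lambda<1$, the coefficient of $s^2$ is invertible, with eigenvalues $m_i$ and $(1-\lambda)m_i$. The roots therefore move continuously, and none enters the open right half-plane. Hurwitz's theorem extends this to $\lambda=1$. ∎

## 6. Proof of Theorem 1(a)

In this section $C$ denotes constants depending only on $\mathcal Y$, $\delta$ and $\Lambda$.

### 6.1 The lossless part

Let $J_0$ be obtained from (1) by setting all $\varepsilon_{ij}$ and $G_i$ to zero, keeping $w_{ij}$, $\delta_{ij}$ and $K_i$ fixed. It is symmetric. With $T_{ij}=\tan\delta_{ij}$,
$$\begin{aligned}
z^{\mathsf T}J_0z={}&\sum_{\{i,j\}}w_{ij}\Big[\big(\theta_i-\theta_j+T_{ij}(\rho_i+\rho_j)\big)^2+(1+T_{ij}^2)(\rho_i-\rho_j)^2\Big]\\
&+\sum_i\Big(K_i-\sum_jw_{ij}(1+2T_{ij}^2)\Big)\rho_i^2 .
\end{aligned}\tag{10}$$
Note that $\Lambda_0=1+2\tan^2\delta$. So for $\Lambda>\Lambda_0$, the matrix $J_0$ is positive semidefinite, with kernel spanned by $z^0$.

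This gives the lossless threshold quoted in Section 2.3. For $\Lambda>\Lambda_0$, the matrix $KY(s)+J_0/s$ has positive definite Hermitian part on $\mathbb C_+\setminus\{0\}$. The zero at $0$ is simple because $(z^0)^{\mathsf T}KY(0)z^0>0$. Conversely, take two buses at angle difference $\delta$, with $K_i/w_i$ slightly below $\Lambda_0$. Then $J_0$ has one negative and one zero eigenvalue, and $\Phi'(0)<0<\Phi(1)$.

Now write
$$K^{-1/2}JK^{-1/2}=\hat J_0+\hat J_1,\qquad \hat J_0=K^{-1/2}J_0K^{-1/2}.$$
At bus $i$, the absolute row and column sums are at most $CK_i$ for $J_0$ and at most $C\varepsilon K_i$ for $J-J_0$. For every $\Lambda>\Lambda_0$, identity (10) and the Schur test give
$$\hat J_0\succeq0,\qquad\|\hat J_0\|\le C,\qquad\|\hat J_1\|\le C\varepsilon .\tag{11}$$

### 6.2 Doubled coordinates

Assume $\Lambda>\Lambda_*$, and fix $\beta$ with $\Lambda_*<\beta^2<\Lambda$.

By Section 3, the weights of $J_0$ are symmetric. Its line weights are bounded below by a positive constant times $w_{ij}$, and its internal weights by a positive constant times $K_i$. Losses change these by at most $C\varepsilon w_{ij}$ and $C\varepsilon K_i$, respectively.

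Thus, for small $\varepsilon$, (6) defines a two-way Laplacian $L$ with
$$r_{(i,\sigma),(i,-\sigma)}\ge r_0K_i,\qquad\chi_{(i,\sigma)}\le C\varepsilon^2K_i,\tag{12}$$
where $r_0>0$ does not depend on the network.

By Lemma 4, the mode equations take the form
$$(Lx)_{i,\sigma}+sK_i\big[\eta_{i,\sigma}(s)\,x_{i,\sigma}+\zeta_{i,\sigma}(s)(x_{i,\sigma}-x_{i,-\sigma})\big]=0.\tag{13}$$
Here $\eta_{i,\sigma}=(Y_i)_{11}+\sigma(Y_i)_{21}/\beta$, and $\zeta_{i,\sigma}$ is another fixed linear combination of the entries of $Y_i$.

By (P1), there is $y_0>0$ with $(Y_i)_{11}(0)\ge y_0$. Also, for $s\in\mathbb C_+$ with $|s|\le1$,
$$|\zeta_{i,\sigma}(s)|\le C,\qquad|\eta_{i,\sigma}(s)-\eta_{i,\sigma}(0)|\le C|s| .$$

For a real vector $f$, put
$$F_i=f_{i,+}^2+f_{i,-}^2,\qquad A_i=(f_{i,+}-f_{i,-})^2 .$$
Since $|f_{i,+}^2-f_{i,-}^2|\le\sqrt{2A_iF_i}$, Young's inequality gives
$$\sum_\sigma\eta_{i,\sigma}(0)f_{i,\sigma}^2\ge\frac{y_0}2F_i-CA_i .\tag{14}$$

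### 6.3 The zero at the origin is simple

Let $\pi$ be the positive left null vector of $L$, and let $f_u=\sqrt{\pi_u}$. Since $\log\zeta\ge1-1/\zeta$,
$$0=\pi^{\mathsf T}L\log f=\sum_{u,v}r_{uv}f_u^2\log\frac{f_u}{f_v}\ge\sum_{u,v}r_{uv}f_u(f_u-f_v).$$
Proposition 6(c) and (12) give $\sum K_iA_i\le C\varepsilon^2\sum K_iF_i$. By (14),
$$\sum_{i,\sigma}\pi_{i,\sigma}K_i\eta_{i,\sigma}(0)\ge\Big(\frac{y_0}2-C\varepsilon^2\Big)\sum_iK_iF_i>0$$
for small $\varepsilon$. Now apply (7).

### 6.4 Low frequencies

Let $M\ge1$, to be chosen below, and put $s_0=1/(4M^2)$. Suppose (13) has a solution $x\ne0$ with $s\in\mathbb C_+$ and $0<|s|\le s_0$. By conjugation, assume $\operatorname{Im}s\ge0$. Set
$$t=M\max\{|s|,\sqrt{\operatorname{Re}s}\}\le\tfrac12,\qquad\mu=\operatorname{Re}[(1-\mathrm it)s]=\operatorname{Re}s+t\operatorname{Im}s .$$
We have $\mu\ge\max\{\operatorname{Re}s,\ t|s|\}$ and $\mu\le t^2/M^2+t^2/M$. Therefore
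$$|s|^2\le\frac\mu M,\qquad t^2\le M^2\mu,\qquad\mu\le\frac{2t^2}M .\tag{15}$$

Take $p$ and $f$ as in Proposition 6(d), and put
$$B_i=\big(|x_{i,+}|^{p-2}+|x_{i,-}|^{p-2}\big)\,|x_{i,+}-x_{i,-}|^2 .$$
Multiply (13) by $(1-\mathrm it)|x_{i,\sigma}|^{p-2}\bar x_{i,\sigma}$, sum, and take real parts.

For the network term, use Proposition 6(d) and (12), keeping only the internal edges in the nonnegative sum. For the device term, use (14) and Cauchy–Schwarz. The result is
$$0\ge\sum_iK_i\Big[\frac{r_0}4(B_i+t^2A_i)-C\varepsilon^2t^2F_i+\mu\Big(\frac{y_0}2F_i-CA_i\Big)-C|s|^2F_i-C|s|\sqrt{F_iB_i}\Big].$$
Young's inequality absorbs the last term into $\frac{r_0}4B_i$, at the cost of another $C|s|^2F_i$. By (15),
$$0\ge\sum_iK_i\Big[\mu F_i\Big(\frac{y_0}2-\frac CM-C\varepsilon^2M^2\Big)+t^2A_i\Big(\frac{r_0}4-\frac CM\Big)\Big].$$
The constants are independent of $M$, $p$ and the network. Choose $M$ large and then $\varepsilon$ small, so that both coefficients in parentheses are positive. This is a contradiction. From now on $s_0$ is fixed.

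### 6.5 The remaining frequencies

By (P2), $N(s)=(sY(s))^{-1}$ converges uniformly to a bounded block diagonal matrix $N\succeq0$. The identity
$$(I+N\hat J_0)^{-1}=I-N^{1/2}\big(I+N^{1/2}\hat J_0N^{1/2}\big)^{-1}N^{1/2}\hat J_0$$
shows that this inverse has norm at most $C$.

By (11), there is a radius $s_1$, independent of the network, such that $I+N(s)(\hat J_0+\hat J_1)$ is invertible for $s\in\mathbb C_+$ with $|s|\ge s_1$, provided $\varepsilon$ is small. So $\Phi$ has no zeros there.

On the compact set $\{s\in\mathbb C_+:s_0\le|s|\le s_1\}$, conditions (P1) and (11) give
$$\operatorname{Re}\,z^*\Big(Y(s)+\frac{\hat J_0+\hat J_1}{s}\Big)z\ge\Big(y_1-\frac{C\varepsilon}{s_0}\Big)\|z\|^2$$
with a uniform $y_1>0$. For small $\varepsilon$ there are no zeros here either.

Every restriction on $\varepsilon$ depended only on $\mathcal Y$, $\delta$ and $\Lambda$. This proves Theorem 1(a). ∎

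## 7. Proof of Theorem 1(b)

The classes shrink as $\Lambda$ increases or $\varepsilon$ decreases. We may therefore assume that $\Lambda_0<\Lambda<\Lambda_*$, that $\varepsilon\tan\delta<1$, and that $\varepsilon$ is small.

By (P1) and (11), $J+KY(1)$ then has positive definite symmetric part. So $\Phi(1)>0$ throughout the class. Since $\Phi(0)=0$, it suffices to find a member with $\Phi'(0)<0$.

We build a network in which the angle components of the left null vector of $J$ take both signs. A long, slightly lossy path makes this vector large at one bus. A weak lossless path then rotates it.

**Step 1: a rotating recursion.** Let
$$R=\begin{pmatrix}\cos\delta&-\sin\delta\\ \sin\delta&\cos\delta\end{pmatrix},\qquad D=\begin{pmatrix}1&0\\0&\Lambda\end{pmatrix},\qquad \mathbf e=\begin{pmatrix}1\\0\end{pmatrix}.$$
The eigenvalues of $D^{-1}R$ are nonreal exactly when $(1+\Lambda)^2\cos^2\delta<4\Lambda$. For $\Lambda\ge1$, this is equivalent to $\Lambda<\Lambda_*$.

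Hence $\mathbf e^{\mathsf T}(D^{-1}R)^n\mathbf e$ is a fixed nonzero multiple of $\Lambda^{-n/2}\cos(n\phi+\phi_0)$, with $0<\phi<\pi$. This sequence takes both signs, and it is positive for $n=0,1$. Fix $n\ge2$ with
$$\mathbf e^{\mathsf T}(D^{-1}R)^n\mathbf e<0 .\tag{16}$$

**Step 2: the network.** All voltage magnitudes are $1$, there are no shunts, and every bus uses the same $Y_\circ\in\mathcal Y$. The parameters are a small $h>0$, a large integer $M$ and a large $S$, chosen in that order.

- Buses $j$ and $j'$, for $0\le j\le n$, have angle $j\delta$.
- The *weak path* $0,1,\dots,n$ has lossless lines of susceptance $h$.
- For $1\le j\le n$, a lossless line of susceptance $1$ joins $j$ to $j'$.
- The *backbone* is the path $n',\dots,1',0',v_1,\dots,v_{2M}$, where $v_{2M}$ is bus $0$. Its lines have susceptance $S$.
- Bus $v_l$ has angle $\delta$ for odd $l$ and angle $0$ for even $l$.
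- The lines $\{v_{2l-1},v_{2l}\}$ have R/X ratio $\varepsilon$. All other lines are lossless.

The power set points are those determined by these voltages. Choose $k_j$ so that $K_j=\Lambda w_j$ for $1\le j<n$. At bus $n$ and at the backbone buses take $K_i=S^2$, except that $K_b=S^3$ at one designated bus $b\in\{0,n\}$.

For large $S$, both choices of $b$ give members of $\mathcal N(\Lambda,\varepsilon)$.

**Step 3: the limiting left null vector.** Divide the $\theta$-columns of $J$ at backbone buses by $S$. Divide the $\rho$-columns at backbone buses and at bus $n$ by $K_i$. Write the result as $JT$, with $T$ positive diagonal.

As $S\to\infty$, the matrix $JT$ converges to a limit $J_\infty$ that does not depend on $b$. We solve $y^{\mathsf T}J_\infty=0$, writing $y_i=(\pi_i,\psi_i)$.

The rescaled $\rho$-columns give $\psi_i=0$ on the backbone and at bus $n$. The rescaled $\theta$-columns give $\sum_v(\pi_ua_{uv}-\pi_va_{vu})=0$, where $v$ runs over the backbone neighbours of $u$. Since the backbone is a path, $\pi_ua_{uv}=\pi_va_{vu}$ on each of its lines. Therefore
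$$y_0=\pi_0\mathbf e,\qquad y_{j'}=q^{-M}\pi_0\mathbf e,\qquad q=\frac{1+\varepsilon\tan\delta}{1-\varepsilon\tan\delta}>1 .$$
The remaining columns give
$$\begin{aligned}
(1+2h\cos\delta)Dy_j&=hRy_{j-1}+hR^{\mathsf T}y_{j+1}+y_{j'}\qquad(1\le j<n),\\
(1+h\cos\delta)\pi_n&=h\,\mathbf e^{\mathsf T}Ry_{n-1}+\pi_{n'} .
\end{aligned}\tag{17}$$
For small $h$, these equations determine $y_1,\dots,y_{n-1},\pi_n$ uniquely from the backbone values. So the left kernel of $J_\infty$ is one-dimensional. Normalize $\pi_0=1$.

First solve (17) with every $y_{j'}$ replaced by $0$. Substituting $y_j=h^j\hat y_j$ and letting $h\to0$ gives
$$h^{-n}\pi_n\longrightarrow\mathbf e^{\mathsf T}(D^{-1}R)^n\mathbf e .$$
By (16), we can fix a small $h$ for which this solution has $\pi_n<0$. The true values $y_{j'}=q^{-M}\mathbf e$ tend to $0$ as $M\to\infty$. We can therefore fix $M$ so that the true solution satisfies
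$$\pi_0>0>\pi_n,\qquad\psi_0=\psi_n=0 .\tag{18}$$

**Step 4: instability.** Since $Jz^0=0$, we can write $\operatorname{adj}J=z^0\tilde y^{\mathsf T}$ for some vector $\tilde y$. Then
$$\operatorname{adj}(JT)=(\det T)\,T^{-1}z^0\,\tilde y^{\mathsf T}\longrightarrow\operatorname{adj}J_\infty\ne0 .$$
The vector $S^{-1}T^{-1}z^0$ has a nonzero limit that does not depend on $b$. It follows that $S(\det T)\tilde y\to\lambda y$, where $\lambda\ne0$ does not depend on $b$.

Jacobi's formula gives $\Phi'(0)=\sum_iK_i\,\tilde y_i^{\mathsf T}Y_\circ(0)\mathbf e$. Only $K_b$ is of order $S^3$, so
$$S^{-2}(\det T)\,\Phi'(0)\longrightarrow\lambda\,\pi_b\,(Y_\circ)_{11}(0).$$
By (18), this limit is negative for one of the two choices of $b$. For that choice and large $S$, we have $\Phi'(0)<0<\Phi(1)$. Hence $\Phi$ has a zero in $(0,1)$. ∎

In these examples the lossless Hessian $J_0$ is positive definite modulo rotation, every device is strictly passive, and every $a_{ij}$ is positive.

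## 8. Two-axis generators

We verify (2), (P1) and (P2) for the generator of [1]. Its synchronous and transient reactances satisfy $X>X'>0$, its field voltage is $V_f>0$, and its terminal voltage is $V$. Let $\varphi$ be the rotor angle relative to the terminal angle, and assume $\cos\varphi>0$ at the operating point. Define
$$U=\frac{(E_q-V\cos\varphi)^2+(E_d-V\sin\varphi)^2}{2X'}+\frac{(E_q-V_f)^2+E_d^2}{2(X-X')}.$$
Direct differentiation shows that the gradient of $U$ in $(\vartheta,\log V)$ is $-(P,Q)$, and its derivative in the rotor angle is $P$. The flux equations of [1] are
$$\tau_d\dot E_q=-(X-X')\,\partial_{E_q}U,\qquad\tau_q\dot E_d=-(X-X')\,\partial_{E_d}U .$$

Write the Hessian of $U$ as $\begin{pmatrix}A&B\\B^{\mathsf T}&W\end{pmatrix}$. The first block corresponds to the rotor angle, $E_q$ and $E_d$, and the second to $(\vartheta,\log V)$. With rotor inertia $m>0$ and damping $d>0$, put
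$$H(s)=\operatorname{diag}\Big(d+ms,\ \frac{\tau_d}{X-X'},\ \frac{\tau_q}{X-X'}\Big).$$
The transfer matrix from $z_i$ to $-(\Delta P_i,\Delta Q_i)$ is
$$Z(s)=W-B^{\mathsf T}(A+sH(s))^{-1}B .$$

Minimizing $U$ over $(E_q,E_d)$ gives $|V_f-Ve^{\mathrm i\varphi}|^2/(2X)$. Its second derivative in $\varphi$ is positive, so $A\succ0$. Hence $A+sH(s)$ is invertible on $\mathbb C_+$, and the device has no unstable internal mode. The two flux rows of $B$ are independent, so $B$ has rank two.

The matrix $Z(0)$ is symmetric and annihilates $(1,0)$, by rotation invariance. So $Z(0)=\operatorname{diag}(0,k_i)$. The Woodbury identity gives
$$K_iY_i(s)=\frac{Z(s)-Z(0)}s=B^{\mathsf T}A^{-1}\big(H(s)^{-1}+sA^{-1}\big)^{-1}A^{-1}B .$$
The middle factor has positive definite Hermitian part on $\mathbb C_+$, which proves (P1). At infinity, $sK_iY_i(s)\to B^{\mathsf T}A^{-1}B\succ0$, which proves (P2). Both properties are uniform on compact parameter sets.

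In steady state $P$ is fixed and $Q=\sqrt{(V_fV/X)^2-P^2}-V^2/X$. Differentiating in $\log V$ yields
$$K_i=a_i+\frac{V_fV}{X}\,\frac{\cos2\varphi}{\cos\varphi}.$$
Thus Theorem 1(a) applies to the networks of [1], and to their mixtures with inverters, under an explicit inequality at each bus.

## 9. Scope

The results concern small-signal stability with quasi-static lines and a device at every bus, as in the model of [1]. Constant-impedance buses can be eliminated first, in which case the hypotheses refer to the reduced network.

The threshold $\Lambda_*$ is a worst-case threshold. A particular network below it may be stable, and the examples in Section 7 use widely separated line strengths. They show that no guarantee depending only on $\mathcal Y$, $\delta$, $\Lambda$ and a positive loss bound exists below $\Lambda_*$.

The margin $\varepsilon_0$ has not been optimized, and the boundary case $\Lambda=\Lambda_*$ is not decided.

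## References

1. T. Ishizaki, T. Nishino, A. Chakrabortty, *Equilibrium-independent passivity of power systems: a link between classical and two-axis synchronous generator models*, arXiv:2304.00987.
2. T. Nishino, Y. Onishi, T. Ishizaki, *Small-signal stability condition of inverter-integrated power systems: closed-form expression by stationary power flow variables*, arXiv:2503.20276.
3. *A graph-theoretic view on the small-signal stability of inverter-based power grids*, arXiv:2607.08260.
4. J. Niehues, R. Delabays, A. Büttner, F. Hellmann, *Small-signal stability of power systems with voltage droop*, arXiv:2411.10832.
5. R. Pates, E. Mallada, *Robust scale-free synthesis for frequency control in power systems*, IEEE Trans. Control Netw. Syst. 6 (2019).
6. H.-D. Chiang, *Study of the existence of energy functions for power systems with losses*, IEEE Trans. Circuits Syst. 36 (1989).
7. P. Yang, F. Liu, Z. Wang, C. Shen, *Distributed stability conditions for power systems with heterogeneous nonlinear bus dynamics*, arXiv:1908.01927.
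8. *Dynamic passivity multipliers for plug-and-play stability certificates of converter-dominated grids*, arXiv:2602.09150; *Plug-and-play stability certificates compliant with black-box models of devices*, arXiv:2609.26510.
9. S. J. Skar, *Stability of multi-machine power systems with nontrivial transfer conductances*, SIAM J. Appl. Math. 39 (1980).
10. A. Gholami, X. A. Sun, *A fast certificate for power system small-signal stability*, arXiv:2008.02263.
11. *A unified theory of edge weights: stability of general Laplacian networks from matrix phases and asymmetry Rayleigh ratios*, arXiv:2604.18017.
12. M. Uhl, U. Seifert, *Affinity-dependent bound on the spectrum of stochastic matrices*, arXiv:1907.04260.
13. A. Kolchinsky, N. Ohga, S. Ito, *Cycle affinity and winding localize eigenvalues of Markov generators*, arXiv:2605.15884.
14. K. Gremban, *Combinatorial preconditioners for sparse, symmetric, diagonally dominant linear systems*, PhD thesis, Carnegie Mellon University, 1996.
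15. V. A. Liskevich, M. A. Perel'muter, *Analyticity of sub-Markovian semigroups*, Proc. Amer. Math. Soc. 123 (1995), 1097–1104.
16. R. Chill, E. Fašangová, G. Metafune, D. Pallara, *The sector of analyticity of nonsymmetric submarkovian semigroups generated by elliptic operators*, C. R. Math. 342 (2006), 909–914.
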